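\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Short Proof of the Eyring--Kramers Formula]{A Short Proof of the Eyring--Kramers Formula for Zero-Field Ising and Potts Models in Large Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the Eyring--Kramers formula of Kim and Seo for the Ising and Potts models without external field on a square or hexagonal torus of side length $L\to\infty$. The original proof classifies the saddle configurations together with their dead-ends. We replace this classification by one explicit test function, which counts the triples of consecutive sites where a given spin has the majority. The matching bound comes from a random path that fills the torus strip by strip. The argument treats both lattices and any number of spins together. It also relaxes the condition on the inverse temperature $\beta$, from $L^{3}\ll e^{\beta}$ to $L^{2}\ll e^{\beta}$ on the square lattice and from $L^{10}\ll e^{\beta}$ to $L^{7}\ll e^{\beta}$ on the hexagonal lattice.
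\end{abstract}

\maketitle

\section{Introduction}

A stochastic system is called metastable when it stays for a long time near one of several stable states and only rarely passes to another. Spin systems at low temperatures are among the standard examples; see the monograph \cite{BdH}. A sharp asymptotic expression for the mean passage time, including the prefactor, is known as an \emph{Eyring--Kramers formula}. We study it for the Metropolis dynamics of the $q$-state Potts model without external field, whose stable states are the $q$ constant configurations.

\subsubsection*{Metastability in small volumes}

On a fixed square lattice, Nardi and Zocca \cite{NZ} found the energy barrier and the exponential order of the transition time as $\beta\to\infty$. Bet, Gallo and Nardi \cite{BGN} described the gates and the typical trajectories. Kim and Seo obtained the prefactor in two and three dimensions \cite{KS2D,KS3D}. The method of \cite{KS2D} dispenses with test flows, but it still uses a complete description of the saddle plateau.

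\subsubsection*{Metastability in large volumes}

In \cite[Theorem 3.4]{KS}, Kim and Seo proved the formula on square and hexagonal tori whose side length $L$ grows with $\beta$. Their proof, which is written out for the hexagonal lattice, is the only one we know of. It classifies the cross-free configurations of energy at most $2L+2$, determines the dead-ends, and introduces auxiliary Markov chains for the two ends of the plateau. A test function and a test flow are assembled from these pieces. The errors are then controlled by an isoperimetric inequality, counting estimates, and bounds on the equilibrium potential.

\subsubsection*{Main result and ideas of the proof}

We reprove this theorem for both lattices, under weaker conditions on $\beta$ and with an error bound (Theorem \ref{t_EK}). The only results we quote are the Dirichlet principle and the usual formula for a mean hitting time.

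The new ingredient is a test function given by a closed formula. When no spin has a cross, it is essentially the density of one spin, measured after a majority vote among three consecutive sites. The vote ignores isolated defects, so the dead-ends need not be listed. We also make the function constant when this density is close to $0$ or $1$, so the ends of the plateau need no analysis. A flip of low energy that changes the function must occur in a single strip lying between two monochromatic bands. The prefactor is then found by counting arcs on a cycle.

\subsubsection*{Relation to earlier arguments}

The reduction to a capacity is the method of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}. Bridges, crosses and the decomposition of the energy over strips come from \cite{NZ} for the square lattice and from \cite{KS} for the hexagonal one. Lemma \ref{l_count} is a variant of the count in \cite[Proposition 9.5]{KS}, and the paths of Section \ref{sec_LB} are among the canonical paths of \cite[Section 6.1]{KS}. Test functions built from the magnetization are classical in proofs of slow mixing (see \cite{Mar}), as is the use of a random path to bound a resistance (see \cite{LP}).

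\section{Model}

\subsection{Spin systems}

Let $\mathbb{T}_{L}=\mathbb{Z}/L\mathbb{Z}$. The lattice $\Lambda$ is one of
\[
\Lambda^{\mathrm{sq}}=\mathbb{T}_{L}^{2}\qquad\text{and}\qquad
\Lambda^{\mathrm{hex}}=\big\{\,u\in\mathbb{T}_{L}^{3}:u_{1}+u_{2}+u_{3}\in\{0,1\}\,\big\}\;.
\]
Two sites are joined by an edge if they differ by $\pm1$ in one coordinate and agree in the others. The second graph is the periodic hexagonal lattice with $2L^{2}$ sites used in \cite{KS}, namely the dual of the triangular lattice on a periodic $L\times L$ rhombus. We denote the number of coordinates by $d$, so that $d=2$ for $\Lambda^{\mathrm{sq}}$ and $d=3$ for $\Lambda^{\mathrm{hex}}$, and we put
\[
n=(d-1)L\;,\qquad\text{so that}\qquad|\Lambda|=nL\;.
\]

Fix $q\ge2$, and let $\Omega=\{1,\dots,q\}$ and $\mathcal{X}=\Omega^{\Lambda}$. An edge is a \emph{wall} of $\sigma\in\mathcal{X}$ if its two sites have different spins. The energy $H(\sigma)$ is the number of walls. The constant configuration with spin $a$ is denoted by $\mathbf{a}$, and $\mathcal{S}=\{\mathbf{1},\dots,\mathbf{q}\}$ is the set of ground states.

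\subsection{Metropolis dynamics}

A \emph{move} is an unordered pair $\{\sigma,\zeta\}$ of configurations, called its \emph{endpoints}, which differ at exactly one site. The Metropolis dynamics is the continuous-time Markov chain that jumps from $\sigma$ to $\zeta$ at rate $e^{-\beta\max\{H(\zeta)-H(\sigma),0\}}$ whenever $\{\sigma,\zeta\}$ is a move. It is reversible for the weights $e^{-\beta H}$. We write $\mathbb{P}_{\sigma}$ and $\mathbb{E}_{\sigma}$ for its law and expectation when started from $\sigma$, and $\tau_{\mathcal{A}}$ for the hitting time of $\mathcal{A}\subseteq\mathcal{X}$.

\section{Main Result}

\subsection{Eyring--Kramers formula}

Set $\Gamma=2L+2$ and
\[
\kappa_{0}=\frac{1}{4d}=\begin{cases}
1/8 & \text{for }\Lambda^{\mathrm{sq}}\;,\\
1/12 & \text{for }\Lambda^{\mathrm{hex}}\;,
\end{cases}\qquad
\gamma=\begin{cases}
2 & \text{for }\Lambda^{\mathrm{sq}}\;,\\
7 & \text{for }\Lambda^{\mathrm{hex}}\;,
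\end{cases}\qquad
\eta=\frac{1}{L}+L^{\gamma}e^{-\beta}\;.
\]
The notation $a_{L}\ll b_{L}$ means that $a_{L}/b_{L}\to0$ as $L\to\infty$. The constants $C$, which may change from line to line, and the constants in $O(\cdot)$ depend only on $q$.

\begin{thm}[Eyring--Kramers formula]
\label{t_EK}Let $\beta=\beta_{L}$ satisfy $L^{\gamma}\ll e^{\beta}$, so that $\eta\to0$. Then, for distinct $\mathbf{a},\mathbf{b}\in\mathcal{S}$, as $L\to\infty$,
\[
\mathbb{E}_{\mathbf{a}}[\tau_{\mathcal{S}\setminus\{\mathbf{a}\}}]=\frac{\kappa_{0}+O(\eta)}{q-1}\,e^{\Gamma\beta}\qquad\text{and}\qquad
\mathbb{E}_{\mathbf{a}}[\tau_{\mathbf{b}}]=(\kappa_{0}+O(\eta))\,e^{\Gamma\beta}\;.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.4]{KS}, where the exponents are $3$ and $10$. The fact that $\Gamma$ is the energy barrier is a by-product of the proof (Remark \ref{r_barrier}). We do not claim that the exponents $2$ and $7$ are optimal. The sharp thresholds for the Gibbs measure in \cite[Theorems 3.2 and 3.3]{KS} are separate results, which we neither use nor reprove.
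\end{rem}

\subsection{Outline of the article}

Section \ref{sec_pre} collects elementary facts on strips. Section \ref{sec_red} reduces Theorem \ref{t_EK} to a capacity estimate, whose upper and lower bounds are proved in Sections \ref{sec_UB} and \ref{sec_LB}. From now on, the spin $a$ is fixed, $L$ is sufficiently large, and $e^{\beta}\ge L^{\gamma}$.

\section{\label{sec_pre}Preliminaries on Strips}

\subsection{Strips, bridges and crosses}

A \emph{strip of direction $i\in\{1,\dots,d\}$} is a level set in $\Lambda$ of the $i$-th coordinate. The $L$ strips of one direction are called parallel, and they inherit the cyclic order of $\mathbb{T}_{L}$. The following facts can be read off from the coordinates.
\begin{enumerate}
\item[(G1)] Each strip is a cycle of length $n$. Each edge lies in $d-1$ strips. Each site lies in $d$ strips and is their only common site.
\item[(G2)] A strip passes through the strips of any other direction in cyclic order, visiting $d-1$ consecutive sites in each.
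\item[(G3)] Two consecutive parallel strips are joined by $L$ edges, and non-consecutive ones by none. In $\Lambda^{\mathrm{sq}}$, each site of a strip has one neighbor in each of the two adjacent strips. In $\Lambda^{\mathrm{hex}}$, it has a single neighbor outside the strip, and the side on which this neighbor lies alternates along the strip.
\end{enumerate}

A strip on which $\sigma$ is constant, with spin $c$, is a \emph{bridge} or \emph{$c$-bridge} of $\sigma$. The union of two $c$-bridges of different directions is a \emph{cross} or \emph{$c$-cross}. A cross meets every strip, so that
\begin{equation}
\text{if }\sigma\text{ has a }c\text{-cross, then all bridges of }\sigma\text{ have spin }c\;.\label{e_cross}
\end{equation}

\subsection{Decomposition of energy}

If $\sigma$ is \emph{cross-free}, that is, has no cross, then all its bridges have the same direction. We call the $L$ strips of this direction the \emph{rows} of $\sigma$, taking direction $1$ if there is no bridge. The other $n$ strips are the \emph{columns} of $\sigma$.

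Let $H_{s}(\sigma)$ be the number of walls in a strip $s$. It is at least $2$ unless $s$ is a bridge. Define the \emph{excess} of a row $r$ as $H_{r}(\sigma)$ and the excess of a column $t$ as $H_{t}(\sigma)-2$. All excesses are non-negative, and a row that is not a bridge has excess at least $2$. By (G1), the total excess is
\begin{equation}
\sum_{r\text{ row}}H_{r}(\sigma)+\sum_{t\text{ column}}\big[H_{t}(\sigma)-2\big]=(d-1)\big[H(\sigma)-2L\big]\;.\label{e_exc}
\end{equation}

\begin{lem}
\label{l_count}Let $k\ge0$ and $j=(d-1)k$. The number $N_{k}$ of cross-free configurations of energy $2L+k$ satisfies
\[
N_{k}\le C^{k+1}L^{2+\lfloor3j/2\rfloor}\;.
\]
\end{lem}

\begin{proof}
Fix one of the $d$ directions for the rows, fix a column $t$, and put $m=j+2$. By \eqref{e_exc}, at most $\lfloor j/2\rfloor$ rows are not bridges. Moreover, the rows and $t$ carry at most $m$ walls in total, counted strip by strip.

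Choose $\min\{\lfloor j/2\rfloor,L\}$ rows that include all non-bridge rows, in at most $L^{\lfloor j/2\rfloor}$ ways. These rows and $t$ offer at most $mn$ positions for walls, so the walls can be placed in at most
\[
\sum_{i\le m}\binom{mn}{i}\le n^{m}\Big(1+\frac{1}{n}\Big)^{mn}\le(3n)^{m}
\]
ways. With a fixed orientation of each strip, record the spin following each wall, in at most $q^{m}$ ways. These data determine the configuration on $t$ and on the non-bridge rows. Every other row is a bridge meeting $t$, so its spin is determined too. Hence $N_{k}\le dL^{\lfloor j/2\rfloor}(3qn)^{j+2}$.
\end{proof}

\subsection{A strip between two bands}

\begin{defn}[Backgrounds]
\label{d_back}A \emph{background} consists of a spin $b\ne a$, a strip $r$, one of the two orientations of the cycle of strips parallel to $r$, and an integer $0\le i\le L-1$. It is \emph{proper} if $1\le i\le L-2$. Given a background and $U\subseteq r$, let $\xi_{U}$ be the configuration with spin $b$ on $U$ and on the $i$ strips preceding $r$, and with spin $a$ elsewhere. Let $r^{-}$ be the set of the $L$ sites of $r$ that have a neighbor in the preceding strip.
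\end{defn}

\begin{lem}
\label{l_band}For every background and every $U\subseteq r$,
\[
H(\xi_{U})\le\begin{cases}
2L+H_{r}(\xi_{U}) & \text{for }\Lambda^{\mathrm{sq}}\;,\\
2L+H_{r}(\xi_{U})+|U\setminus r^{-}|-|U\cap r^{-}| & \text{for }\Lambda^{\mathrm{hex}}\;,
\end{cases}
\]
with equality if the background is proper.
\end{lem}

\begin{proof}
For a proper background, there are $L$ walls where the two bands touch each other. By (G3), the number of walls joining $r$ to the two adjacent strips is $(L-|U|)+|U|$ for $\Lambda^{\mathrm{sq}}$ and $(L-|U\cap r^{-}|)+|U\setminus r^{-}|$ for $\Lambda^{\mathrm{hex}}$. All other walls lie in $r$. If $i=0$ or $i=L-1$, the first $L$ walls disappear, and only the $L$ edges on one side of $r$ can become new walls.
\end{proof}

\section{\label{sec_red}Reduction to a Capacity Estimate}

For $g:\mathcal{X}\to\mathbb{R}$, define the unnormalized Dirichlet form
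\[
D(g)=\sum_{\text{moves }\{\sigma,\zeta\}}e^{-\beta\max\{H(\sigma),H(\zeta)\}}\,[g(\zeta)-g(\sigma)]^{2}\;.
\]
Let $h(\sigma)=\mathbb{P}_{\sigma}[\tau_{\mathbf{a}}<\tau_{\mathcal{S}\setminus\{\mathbf{a}\}}]$, and define the \emph{capacity} by $\mathrm{Cap}=D(h)$. Let $\mathfrak{C}$ be the set of functions equal to $1$ at $\mathbf{a}$ and to $0$ on $\mathcal{S}\setminus\{\mathbf{a}\}$. The Dirichlet principle and the mean hitting time formula, which hold for every finite irreducible reversible chain \cite[Chapter 7]{BdH}, state that
\begin{equation}
\mathrm{Cap}=\min_{g\in\mathfrak{C}}D(g)\qquad\text{and}\qquad
\mathbb{E}_{\mathbf{a}}[\tau_{\mathcal{S}\setminus\{\mathbf{a}\}}]=\frac{1}{\mathrm{Cap}}\sum_{\sigma\in\mathcal{X}}e^{-\beta H(\sigma)}h(\sigma)\;.\label{e_PT}
\end{equation}

\begin{thm}[Capacity estimate]
\label{t_cap}We have $\mathrm{Cap}=[4d(q-1)+O(\eta)]\,e^{-\Gamma\beta}$.
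\end{thm}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{t_EK}]
Counting only the walls in a fixed spanning tree of $\Lambda$ gives
\[
\sum_{\sigma\in\mathcal{X}}e^{-\beta H(\sigma)}\le q\big[1+(q-1)e^{-\beta}\big]^{|\Lambda|-1}=q+O(L^{2}e^{-\beta})\;.
\]
Thus $\mathcal{X}\setminus\mathcal{S}$ has total weight $O(\eta)$, and the sum in \eqref{e_PT} equals $1+O(\eta)$. The first formula now follows from Theorem \ref{t_cap}.

By symmetry, $T=\mathbb{E}_{\mathbf{a}}[\tau_{\mathbf{b}}]$ is the same for all pairs of distinct ground states, and the first state visited in $\mathcal{S}\setminus\{\mathbf{a}\}$ is uniformly distributed. The strong Markov property gives $T=\mathbb{E}_{\mathbf{a}}[\tau_{\mathcal{S}\setminus\{\mathbf{a}\}}]+\frac{q-2}{q-1}T$, which yields the second formula.
\end{proof}

\section{\label{sec_UB}Upper Bound for Capacity}

\subsection{Construction of test function}

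Put $K=20$.

\begin{defn}[Test function]
For a cross-free configuration $\sigma$, consider the $nL$ triples of consecutive sites along the rows of $\sigma$. Let $M(\sigma)$ be the number of triples in which at least two sites have spin $a$. Let $\phi$ be the continuous function that equals $0$ on $[0,Kn]$, equals $1$ on $[(L-K)n,Ln]$, and is affine in between. Define
\[
f(\sigma)=\begin{cases}
1 & \text{if }\sigma\text{ has an }a\text{-cross}\;,\\
0 & \text{if }\sigma\text{ has a cross of another spin}\;,\\
\phi(M(\sigma)) & \text{if }\sigma\text{ is cross-free}\;.
\end{cases}
\]
\end{defn}

The function $f$ is well defined by \eqref{e_cross}, and it belongs to $\mathfrak{C}$. The rest of this section proves the following bound.

\begin{prop}
\label{p_UB}We have $D(f)\le[4d(q-1)+O(\eta)]\,e^{-\Gamma\beta}$.
\end{prop}

\subsection{Moves that change the test function}

Call a move $\{\sigma,\zeta\}$ \emph{active} if $f(\sigma)\ne f(\zeta)$. By (G2), any two crosses have at least two sites in common, so the endpoints of a move cannot have crosses of different spins. Hence an active move has a cross-free endpoint. We define its \emph{level} as the largest value of $H-2L$ among its cross-free endpoints.

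\begin{lem}
\label{l_active}Let $\{\sigma,\zeta\}$ be an active move of level less than $K$, and let $x$ be the site at which $\sigma$ and $\zeta$ differ.
\begin{enumerate}
\item Both endpoints are cross-free and they have the same rows. The rows avoiding $x$ include an $a$-bridge and a $b$-bridge for some $b\ne a$.
\item Let $r$ be the row containing $x$, and call the path of four edges in $r$ centered at $x$ the \emph{window} of $x$. Then $\sigma$ is not constant on $r\setminus\{x\}$, and
\[
1\le|M(\sigma)-M(\zeta)|\le\text{number of walls of }\sigma\text{ in the window of }x\;.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{e_exc}, a cross-free endpoint has fewer than $K$ non-bridge rows. So at least $L-K$ of its rows are bridges avoiding $x$, and these are bridges of both endpoints. Suppose that all of them have spin $a$. Then each endpoint either has an $a$-cross, or is cross-free with $M\ge(L-K)n$, and so $f=1$ at both. In the same way, if none of them has spin $a$, then $f=0$ at both. Since the move is active, these common bridges include one of spin $a$ and one of another spin. By \eqref{e_cross}, neither endpoint has a cross, and the common bridges give them the same rows.

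(2) By (1), $M(\sigma)\ne M(\zeta)$, so exactly one of $\sigma(x)$ and $\zeta(x)$ equals $a$. A triple containing $x$ then changes its status if and only if exactly one of its other two sites has spin $a$. Let $s_{-2},\dots,s_{2}$ be the indicators that $\sigma$ has spin $a$ at the five successive sites of the window. We obtain
\[
|M(\sigma)-M(\zeta)|=|s_{-2}-s_{-1}|+|s_{-1}-s_{1}|+|s_{1}-s_{2}|\;,
\]
which implies both assertions.
\end{proof}

In particular, every move covered by this lemma satisfies
\begin{equation}
|f(\sigma)-f(\zeta)|\le\frac{|M(\sigma)-M(\zeta)|}{n(L-2K)}=O(L^{-2})\;.\label{e_lip}
\end{equation}
The next lemma contains all that we need to know about the saddle plateau.

\begin{lem}
\label{l_low}An active move of level at most $2$ has the form $\{\xi_{U},\xi_{V}\}$ for some proper background and some $U,V\subseteq r$ different from $\emptyset$ and $r$. The larger of its two energies is exactly $\Gamma$. For $\Lambda^{\mathrm{sq}}$, both $U$ and $V$ are arcs of $r$. For $\Lambda^{\mathrm{hex}}$, one of them is an arc with both end sites in $r^{-}$.
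\end{lem}

\begin{proof}
Let $x$, $r$ and $b$ be as in Lemma \ref{l_active}. For each endpoint, the row $r$ has excess at least $2$, and by \eqref{e_exc} the total excess is at most $2(d-1)\le d+1$.

\smallskip\noindent\textbf{(Step 1) Only the spins $a$ and $b$ occur.}
Suppose that an endpoint $\sigma$ has a third spin at a site $y$. Every column meets the $a$-bridge and the $b$-bridge, so each column through $y$ has excess at least $1$. The row through $y$ is not a bridge, since otherwise all $n$ columns would have positive excess. The $d$ strips through $y$ therefore all have positive excess, with sum at least $2+(d-1)$. This exhausts the total excess. Hence the row through $y$ has exactly two walls, and every strip avoiding $y$ has excess zero.

It follows that $y\in r$. It also follows that no other site has a third spin, because by (G1) such a site lies on a strip avoiding $y$. The two walls of $r$ are thus the two edges at $y$, and $\sigma$ is constant on $r\setminus\{y\}$. By Lemma \ref{l_active}-(2), $x\ne y$. So the other endpoint has the same third spin at $y$, and it too is constant on $r\setminus\{y\}$. This is impossible, since the endpoints differ at exactly one site of $r\setminus\{y\}$.

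\smallskip\noindent\textbf{(Step 2) One endpoint has total excess $2$.}
For $\Lambda^{\mathrm{sq}}$, both endpoints have total excess $2$ and energy $\Gamma$. For $\Lambda^{\mathrm{hex}}$, both energies lie in $\{2L+1,2L+2\}$ by \eqref{e_exc}. They differ, because $x$ has three neighbors and only two spins occur. So one endpoint has energy $\Gamma$, and the other has energy $2L+1$ and total excess $2$.

\smallskip\noindent\textbf{(Step 3) The shape of this endpoint.}
Let $\sigma$ be an endpoint with total excess $2$. Then $r$ has two walls, all other rows are bridges, and every column consists of one arc of spin $a$ and one arc of spin $b$. Take a column through a site of $r$ with spin $b$. Its $b$-arc meets precisely $r$ and the $b$-bridges, so these rows are consecutive by (G2). Likewise, $r$ and the $a$-bridges are consecutive. Since bridges of both spins exist, $\sigma=\xi_{U}$ for a proper background and an arc $U$.

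By Step 1, the other endpoint is $\xi_{V}$ for the same background, and it is not constant on $r$. For $\Lambda^{\mathrm{sq}}$, it also has total excess $2$, so $V$ is an arc. For $\Lambda^{\mathrm{hex}}$, Lemma \ref{l_band} and $H(\xi_{U})=2L+1$ give $|U\cap r^{-}|=|U\setminus r^{-}|+1$. As $r^{-}$ consists of every second site of $r$, both end sites of $U$ lie in $r^{-}$.
\end{proof}

\subsection{Computation of Dirichlet form}

\begin{proof}[Proof of Proposition \ref{p_UB}]
Only active moves contribute to $D(f)$. We group them by their level $k$ and write $j=(d-1)k$.

\smallskip\noindent\textbf{(Case 1: $k\le2$)}
There are at most $2d(q-1)L^{2}$ backgrounds. By Lemma \ref{l_low}, each accounts for at most $2n^{2}$ moves:
\begin{itemize}
\item For $\Lambda^{\mathrm{sq}}$, the move removes an end site from the larger arc. There are at most $n^{2}$ arcs, each with at most two end sites.
\item For $\Lambda^{\mathrm{hex}}$, there are $n^{2}/4$ arcs with both end sites in $r^{-}$. By Lemma \ref{l_active}-(2), the window of the flipped site contains one of the two walls of the arc. Each wall lies in four windows, which leaves at most $8$ sites.
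\end{itemize}
By Lemma \ref{l_active}-(2), such a move changes $M$ by exactly $1$, unless the window contains both walls. This happens for $O(n)$ moves per background, and the change is then at most $2$. Each of these moves has weight $e^{-\Gamma\beta}$ in $D$. By \eqref{e_lip}, they contribute at most
\[
2d(q-1)L^{2}\times\frac{2n^{2}+O(n)}{n^{2}(L-2K)^{2}}\,e^{-\Gamma\beta}=\big[4d(q-1)+O(L^{-1})\big]\,e^{-\Gamma\beta}\;.
\]

\noindent\textbf{(Case 2: $3\le k<K$)}
Assign each move to a cross-free endpoint $\sigma$ of energy $2L+k$. By \eqref{e_exc}, the rows of $\sigma$ carry at most $j<2K$ walls. By Lemma \ref{l_active}-(2), only $O(1)$ moves are assigned to $\sigma$. By Lemma \ref{l_count} and \eqref{e_lip}, level $k$ contributes at most
\[
CN_{k}L^{-4}e^{-(2L+k)\beta}\le CL^{\lfloor3j/2\rfloor-2}e^{-(k-2)\beta}e^{-\Gamma\beta}\le C(L^{\gamma}e^{-\beta})^{k-2}e^{-\Gamma\beta}\;.
\]
The last step uses $\lfloor3k/2\rfloor-2\le2(k-2)$ for $\Lambda^{\mathrm{sq}}$ and $3k-2\le7(k-2)$ for $\Lambda^{\mathrm{hex}}$, both valid for $k\ge3$. These levels together contribute $O(\eta)e^{-\Gamma\beta}$.

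\smallskip\noindent\textbf{(Case 3: $k\ge K$)}
Each configuration belongs to at most $2qL^{2}$ moves, and $0\le f\le1$. By Lemma \ref{l_count} and $e^{-\beta}\le L^{-\gamma}$, level $k$ contributes at most
\[
2qL^{2}N_{k}\,e^{-(2L+k)\beta}\le C^{k}L^{4+3j/2-\gamma(k-2)}e^{-\Gamma\beta}\;.
\]
The exponent of $L$ is $8-k/2$ for $\Lambda^{\mathrm{sq}}$, and it is $18-4k\le8-k/2$ for $\Lambda^{\mathrm{hex}}$. For large $L$, the sum over $k\ge20$ is therefore $O(L^{-2})e^{-\Gamma\beta}$.

\smallskip
Adding the three contributions proves the proposition.
\end{proof}

\section{\label{sec_LB}Lower Bound for Capacity}

\subsection{Construction of random path}

\begin{defn}[Random sweep]
Starting from $\mathbf{a}$, we flip every site once. All choices below are uniform among the stated options.

Choose a spin $b\ne a$, a first strip, and an orientation of the cycle of strips parallel to it. There are $2d(q-1)L$ options. We fill these strips with spin $b$ one after another, in the chosen cyclic order.

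To fill a strip $r$, choose a site of $r^{-}$ and an orientation of $r$, and number the sites $1,\dots,n$ accordingly, starting from the chosen one. For $\Lambda^{\mathrm{sq}}$, flip them in the order $1,2,\dots,n$. For $\Lambda^{\mathrm{hex}}$, where $r^{-}$ is now the set of odd sites, choose one of the two orders
\[
1,\,2,\,3,\,\dots,\,n\qquad\text{or}\qquad1,\;3,\,2,\;5,\,4,\;\dots,\;n-1,\,n-2,\;n\;.
\]
On either lattice there are $2n$ options for each strip, and we choose independently for different strips.
\end{defn}

For a move $\mathfrak{e}$, let $p(\mathfrak{e})$ be the probability that the sweep uses $\mathfrak{e}$.

\begin{prop}
\label{p_LB}The sweep visits only configurations of energy at most $\Gamma$, and
\[
\sum_{\mathfrak{e}}p(\mathfrak{e})^{2}\le\frac{1}{4d(q-1)}+O(L^{-1})\;.
\]
\end{prop}

\begin{proof}
After $m$ flips in the strip $r$, the configuration is $\xi_{U_{m}}$ for some background and some $U_{m}\subseteq r$. There are two possibilities. If $U_{m}=\{1,\dots,m\}$, then $H_{r}\le2$ and $|U_{m}\setminus r^{-}|\le|U_{m}\cap r^{-}|$. Otherwise the lattice is hexagonal, $m<n$ is even, and $U_{m}=\{1,\dots,m-1\}\cup\{m+1\}$. Then $H_{r}=4$ and $|U_{m}\setminus r^{-}|-|U_{m}\cap r^{-}|=-2$. In both cases, Lemma \ref{l_band} gives $H(\xi_{U_{m}})\le\Gamma$.

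The number of sites with spin $a$ decreases at each of the $nL$ steps of the sweep, so a given move can occur at only one step. The probabilities of the moves possible at one step add up to $1$. Hence $\sum_{\mathfrak{e}}p(\mathfrak{e})^{2}$ is at most the sum, over the steps, of the largest probability of a move at that step.

Call a step \emph{regular} if it is the $m$-th flip in a strip other than the first and the last, with $5\le m\le n-3$. Consider a move at such a step. Its endpoints have bridges of both spins, so the move determines $b$, the direction of the strips, the current strip $r$, the side of $r$ on which the $b$-band lies, and hence the first strip.

The move also determines the option chosen for $r$. Indeed, one of $U_{m-1}$ and $U_{m}$ has odd size $m'$ and is the arc $\{1,\dots,m'\}$. Along $r$, the flipped site is within distance $2$ of the end $m'$ and at distance at least $3$ from the end $1$. This identifies the numbering. For $\Lambda^{\mathrm{hex}}$, the other of the two sets is an arc if and only if the first order was chosen. Therefore, at a regular step,
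\[
p(\mathfrak{e})\le\frac{1}{2d(q-1)L}\times\frac{1}{2n}=\frac{1}{4d(q-1)nL}\;.
\]

At most $2n+7L$ steps are not regular. The law of the sweep is invariant under the $L^{2}$ translations of $\Lambda$, which act freely on the sites. So a given site is flipped at a given step with probability at most $L^{-2}$, and $p(\mathfrak{e})\le L^{-2}$ for every move. Altogether,
\[
\sum_{\mathfrak{e}}p(\mathfrak{e})^{2}\le\frac{nL}{4d(q-1)nL}+\frac{2n+7L}{L^{2}}\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t_cap}}

\begin{proof}[Proof of Theorem \ref{t_cap}]
The upper bound follows from \eqref{e_PT} and Proposition \ref{p_UB}. For the lower bound, write $|\nabla h(\mathfrak{e})|=|h(\sigma)-h(\zeta)|$ for a move $\mathfrak{e}=\{\sigma,\zeta\}$. Along every sweep, $h$ goes from $1$ to $0$. Taking expectations and applying the Cauchy--Schwarz inequality, we get
\[
1\le\Big[\sum_{\mathfrak{e}}p(\mathfrak{e})|\nabla h(\mathfrak{e})|\Big]^{2}
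\le\sum_{\mathfrak{e}}p(\mathfrak{e})^{2}\times\sum_{\mathfrak{e}:\,p(\mathfrak{e})>0}|\nabla h(\mathfrak{e})|^{2}
\le\Big[\frac{1}{4d(q-1)}+O(L^{-1})\Big]e^{\Gamma\beta}D(h)\;,
\]
where the last step uses both assertions of Proposition \ref{p_LB}. Since $D(h)=\mathrm{Cap}$, this is the required lower bound.
\end{proof}

\begin{rem}[Energy barrier]
\label{r_barrier}Every path of moves from $\mathbf{a}$ to another ground state $\mathbf{b}$ contains an active move. Such a move has an endpoint of energy at least $\Gamma$, by Lemma \ref{l_low} if its level is at most $2$ and by the definition of the level otherwise. On the other hand, a sweep from $\mathbf{a}$ to $\mathbf{b}$ never exceeds the energy $\Gamma$. Thus, for large $L$, the energy barrier between ground states is $\Gamma=2L+2$, as first shown in \cite{NZ} for the square lattice and in \cite{KS} for the hexagonal one.
\end{rem}

\end{document}
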